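\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\En}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
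\newtheorem{quest}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Future completeness of homogeneous vacuum Einstein flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\"odeke and Rendall asked whether a spatially homogeneous vacuum spacetime which exists for infinite proper time must be future geodesically complete, as is the case in dimension four. We show that the answer is positive up to spacetime dimension $10$, and negative in every dimension from $22$ on, where it fails for an open set of left-invariant initial data. The main tool is the description of the Ricci curvature of solvable Lie groups as a moment map for augmented brackets. We also use it to prove that, on a large class of unimodular solvable Lie groups of arbitrary dimension, all expanding vacuum solutions approach one self-similar spacetime and are future complete.
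\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spacetime $(I\times N^n,-\dd t^2+g_t)$ is \emph{spatially homogeneous} if a Lie group acts transitively on $N$ preserving all the Riemannian metrics $g_t$. Let $k:=\frac12g^{-1}\dot g$ be the shape operator of the slices and $\theta:=\tr k$ their mean curvature. The vacuum Einstein equations consist of the \emph{Einstein flow}
\begin{equation}\label{eqn_EF}
\dot g=2g(k\,\cdot,\cdot),\qquad \dot k=-\theta k-\Ric_g,
\end{equation}
and of the following constraints, which the flow preserves:
\begin{equation}\label{eqn_constr}
\scal_g+\theta^2-|k|^2=0,\qquad \operatorname{div}_gk=0.
\end{equation}
We call the spacetime \emph{immortal} if $I$ is unbounded above, and \emph{expanding} if $\theta>0$. For $n=3$ these are the Bianchi and Kantowski--Sachs models, see \cite{WE97}.

Immortality says that the geodesics normal to the slices are future complete. Other causal geodesics gain energy when they move in a contracting direction, and could in principle reach $t=\infty$ in finite affine time. For $n=3$ this never happens, by the work of Rendall \cite{Ren95} and the recollapse theorem of Lin and Wald \cite{LW90}. G\"odeke and Rendall raised the problem in higher dimensions.

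\begin{quest}[\cite{GR10}]\label{quest_GR}
Is every immortal, spatially homogeneous vacuum spacetime future causally geodesically complete?
\end{quest}

They gave a sufficient criterion for completeness, and verified it for a class of models which reduce, by the Kaluza--Klein construction, to four-dimensional Einstein--scalar field solutions. To our knowledge, the question has remained open for every $n\geq4$. Our first result answers it in the negative.

\begin{maintheorem}\label{main_incomplete}
For every $n\geq21$ there exist a simply-connected, completely solvable Lie group $\G$ of dimension $n$ and a non-empty open subset of the set of left-invariant vacuum initial data on $\G$, all of whose developments are immortal and expanding, but future timelike and null geodesically incomplete.
\end{maintheorem}

One of these spacetimes is self-similar, and is written down in \eqref{eqn_metric}. Its scalar curvature invariants tend to zero as $t\to\infty$, yet it has an incomplete null geodesic along which the tidal forces are unbounded, see Remark \ref{rmk_tidal}.

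The counterexamples cannot be realized in low dimensions. Indeed, an elementary argument gives the following, with no assumption on the group or on the isotropy.

\begin{maintheorem}\label{main_low}
Let $n\leq9$. Then every immortal, spatially homogeneous spacetime of dimension $n+1$ whose Ricci tensor is non-negative on $\partial_t$ is future causally geodesically complete. In particular, Question \ref{quest_GR} has a positive answer up to spacetime dimension $10$.
\end{maintheorem}

The proof of Theorem \ref{main_incomplete} rests on an idea of Fusi, Lafuente and Stanfield \cite{FLS26}, introduced for the generalized Ricci flow. When the Killing form is positive semi-definite, they adjoin a square root of it to the Lie bracket. The Ricci curvature then becomes, up to a mean curvature term, the moment map of this \emph{augmented bracket}. In \cite{FLS26} this turns a parabolic flow into a gradient flow. The system \eqref{eqn_EF} is of second order, and here the moment map is the force acting on a damped particle. In our examples, the convexity of its potential makes the self-similar solution an attractor.

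On unimodular groups the same point of view gives a global result.

\begin{maintheorem}\label{main_conv}
Let $\G$ be a simply-connected, unimodular Lie group with positive semi-definite Killing form, admitting some non-flat left-invariant metric with
\begin{equation}\label{eqn_pinch}
\scal^2\geq3\,|\Ric|^2.
\end{equation}
Then there is a non-flat solvsoliton $(\G_\infty,g_\infty)$, with $\Ric_{g_\infty}=\lambda(D-\id)$ for some $\lambda>0$ and some derivation $D$, such that the following holds. Every left-invariant, expanding vacuum solution $(g_t,k_t)$ on $\G$ is immortal, and
\[
(\G,\,t^{-2}g_t,\,t\,k_t)\longrightarrow(\G_\infty,\,g_\infty,\,\id-D),\qquad t\to\infty.
\]
\end{maintheorem}

Convergence means that, in suitable orthonormal bases, the structure constants and the matrix of the shape operator converge. The limit is the initial datum of a self-similar vacuum spacetime, see Lemma \ref{lem_selfsim}. The group $\G_\infty$ need not be isomorphic to $\G$.

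\begin{maincorollary}\label{main_cor}
All the solutions in Theorem \ref{main_conv} are future causally geodesically complete, in every dimension. The same holds for their quotients by lattices of $\G$.
\end{maincorollary}

Condition \eqref{eqn_pinch} concerns the group, and not the initial data. It holds, for instance, for the unipotent upper triangular $m\times m$ matrices when $m\geq6$, and for $\R^m\ltimes\R^{m+1}$, acting by traceless diagonal matrices, when $m\geq3$. The standard metrics on these groups have $\scal^2/|\Ric|^2$ equal to $(m-1)(m-2)/6$ and to $m$, respectively. Some condition of this kind is needed, since on the three-dimensional Heisenberg group the solutions approach Kasner spacetimes \cite{WE97}.

Theorem \ref{main_conv} is a Lorentzian counterpart of the convergence results in \cite{BL18,FLS26}. In general relativity, the closest result is due to Andersson and Moncrief \cite{AM11}. They show that Lorentz cones over suitable negative Einstein manifolds attract all nearby data, without symmetry assumptions. Our data are homogeneous but arbitrarily large, and the limit is a non-Einstein soliton. The proof uses a monotone quantity, see Proposition \ref{prop_mono}. It combines the $\beta$-volume of B\"ohm and Lafuente \cite{BL18} with the mechanism behind the monotone functions of Fischer--Moncrief \cite{FM02} and Heinzle--Uggla \cite{HU10}.

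Our results do not determine the exact critical dimension, and the groups in Theorem \ref{main_incomplete} have no compact quotients. We therefore ask:

\begin{quest}
What is the answer to Question \ref{quest_GR} for $10\leq n\leq20$? Is it positive on all unimodular Lie groups?
\end{quest}

Section \ref{sec_prelim} sets up the Einstein flow and its geodesics in terms of augmented brackets. In Section \ref{sec_incomplete} we construct the counterexamples and prove Theorem \ref{main_incomplete}. Section \ref{sec_low} contains the proof of Theorem \ref{main_low}, and Section \ref{sec_conv} those of Theorem \ref{main_conv} and Corollary \ref{main_cor}.

\medskip
\noindent\textbf{Conventions and notation.} We fix a Euclidean vector space $(\ggo,\la\cdot,\cdot\ra)$ of dimension $n$, with orthonormal basis $\{e_i\}$. Other inner products are identified with positive definite elements of the space $\Sym(\ggo)$ of symmetric endomorphisms. We set $\Sym(E):=\frac12(E+E^{\mathsf T})$, $|E|^2:=\tr EE^{\mathsf T}$, $|\mu|^2:=\sum_{i,j}|\mu(e_i,e_j)|^2$ and $\ad_i:=\ad_{e_i}$. A dot denotes $\dd/\dd t$.

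\section{Preliminaries}\label{sec_prelim}

\subsection{Moving brackets and causal geodesics}

Let $g_t$ be left-invariant metrics on a Lie group with Lie algebra $(\ggo,\mu)$. Write $g_t=h^{\mathsf T}h$ for a smooth curve $h=h(t)$ in $\mathsf{GL}(\ggo)$. Then $h$ is an isometric isomorphism from $(\ggo,\mu,g_t)$ to $(\ggo,h\cdot\mu,\la\cdot,\cdot\ra)$, where $h\cdot\mu:=h\mu(h^{-1}\cdot,h^{-1}\cdot)$. We have
\[
\dot hh^{-1}=K+A,\qquad K:=hkh^{-1}\in\Sym(\ggo),\quad A^{\mathsf T}=-A,
\]
and the Einstein flow becomes
\begin{equation}\label{eqn_K}
\dot K=[A,K]-\theta K-\Ric_{h\cdot\mu}.
\end{equation}

Consider a future-directed causal geodesic with velocity $\En\partial_t+X$, where $\En>0$ and $X$ is tangent to the slices. The component of the geodesic equation along $\partial_t$ gives
\begin{equation}\label{eqn_energy}
\frac{\dd}{\dd t}\log\En=-\frac{g(kX,X)}{\En^2}\leq\max\{0,-k_{\min}\},
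\end{equation}
where $k_{\min}$ is the least eigenvalue of $k$. This is valid on any spatially homogeneous spacetime. The metrics $g_t$ are complete, and uniformly equivalent on compact time intervals. Hence, in the immortal case, $t\to\infty$ along every future inextendible causal geodesic. Such a geodesic is future complete if and only if
\begin{equation}\label{eqn_complete}
\int^\infty\En^{-1}\,\dd t=\infty.
\end{equation}

On a Lie group we regard $X$ as a curve in $\ggo$. The remaining components of the geodesic equation are $\En\dot X+\nabla_XX+2\En kX=0$. In terms of $u:=hX/\En$, which satisfies $|u|\leq1$, we obtain
\begin{equation}\label{eqn_u}
\dot u=(A-K)u+(\ad^{h\cdot\mu}_u)^{\mathsf T}u+\la Ku,u\ra u,\qquad \frac{\dd}{\dd t}\log\En=-\la Ku,u\ra.
\end{equation}

\subsection{Augmented brackets}

We follow \cite[\S4.1]{FLS26}, with the constant adapted to the Riemannian Ricci curvature. The group $\mathsf{GL}(\ggo)$ acts on $V:=(\Lambda^2\ggo^*\otimes\ggo)\oplus\End(\ggo)$ by $h\cdot(\mu,C):=(h\cdot\mu,Ch^{-1})$. The infinitesimal action is
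\[
\Theta(E)(\mu,C)=\big(E\mu(\cdot,\cdot)-\mu(E\cdot,\cdot)-\mu(\cdot,E\cdot),\,-CE\big),
\]
and it satisfies $\Theta(E)^{\mathsf T}=\Theta(E^{\mathsf T})$ and $\Theta(\id)=-\id_V$. The \emph{moment map} $M\colon V\to\Sym(\ggo)$ is defined by $\tr(M(v)E)=\frac14\la\Theta(E)v,v\ra$. For $v=(\mu,C)$ this means
\begin{equation}\label{eqn_M}
M(v)=\tfrac14\sum_i\ad_i\ad_i^{\mathsf T}-\tfrac12\sum_i\ad_i^{\mathsf T}\ad_i-\tfrac14C^{\mathsf T}C,\qquad \tr M(v)=-\tfrac14|v|^2.
\end{equation}
Since $\Theta$ is a representation,
\begin{equation}\label{eqn_transpose}
|\Theta(E^{\mathsf T})v|^2-|\Theta(E)v|^2=4\tr\big(M(v)[E,E^{\mathsf T}]\big).
\end{equation}

We call $v=(\mu,C)$ an \emph{augmented bracket} if $\mu$ is a Lie bracket and $C^{\mathsf T}C=2B_\mu$, where $B_\mu\in\Sym(\ggo)$ represents the Killing form. Augmented brackets form a closed, $\mathsf{GL}(\ggo)$-invariant cone, and every Lie bracket with $B_\mu\geq0$ can be augmented. The formula for the Ricci operator in \cite[7.38]{Bes87} now reads
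\begin{equation}\label{eqn_Ric}
\Ric_\mu=M(v)-\Sym(\ad_U),\qquad \la U,\cdot\ra:=\tr\ad_{(\cdot)}.
\end{equation}
A Lie algebra with $B_\mu\geq0$ is solvable, so its Killing form vanishes on the derived algebra. Therefore $\Theta(\ad_X)v=0$ for all $X\in\ggo$.

\subsection{Self-similar solutions}

A \emph{solvsoliton} is a left-invariant metric on a simply-connected solvable Lie group whose Ricci operator is the sum of a derivation and a multiple of the identity \cite{Lau11}. Extending a soliton to an Einstein metric by means of its derivation is a familiar device, see \cite{Heb98,Her08,Lau11}. We need the following version of it.

\begin{lem}\label{lem_selfsim}
Let $D$ be a symmetric derivation of $(\ggo,\mu)$ with $\tr D^2=\tr D$. Set $c:=\id-D$ and $\lambda:=\tr c-1$, and assume that $\Ric_\mu=-\lambda c$. Then $g_t:=t^{2c}$, $t>0$, is a vacuum solution, with $k=c/t$.
\end{lem}

\begin{proof}
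As $t^{-D}$ is an automorphism commuting with $c$, we have $\Ric_{g_t}=-\lambda c/t^2$. Since $\theta=(\lambda+1)/t$, equation \eqref{eqn_EF} holds. Next, $|c|^2=\tr c=\lambda+1$ gives the first constraint. The second is the contracted Bianchi identity, because on each slice $k$ is a constant multiple of $\Ric$. Here we use $\lambda\neq0$, which we assume from now on and which holds in all our applications.
\end{proof}

\section{Dynamically stable incomplete solutions}\label{sec_incomplete}

This section is devoted to Theorem \ref{main_incomplete}. We first construct a self-similar solution, then show that it is an attractor, and finally study its geodesics.

\subsection{The solvsolitons}

Let $n\geq21$ and $l:=n-8\geq13$. Let $q$ be the positive root of $10q^2-16q=l$, so that $q>2.19$, and set
\[
\lambda:=5q^2-12q+7,\qquad \sigma:=\lambda-\tfrac35,\qquad a:=\sqrt{\lambda/\sigma},\qquad b:=\sqrt{2\lambda/5},\qquad \eta:=a\big(q-\tfrac85\big).
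\]

\begin{lem}\label{lem_numbers}
It holds that $\lambda>2q$, $a\eta<q$ and $\alpha:=q-1-\eta^2/q>1$.
\end{lem}

\begin{proof}
The polynomial $\lambda-2q=5q^2-14q+7$ is positive for $q\geq2.19$. The second inequality is equivalent to $3q<8\lambda$. The third is equivalent to $(1-\frac{3}{5\lambda})q(q-2)>(q-\frac85)^2$. Since $\lambda>2q$, the difference between the two sides is at least
\[
q(q-2)-\tfrac3{10}(q-2)-\big(q-\tfrac85\big)^2=0.9\,q-1.96>0.\qedhere
\]
\end{proof}

Consider an orthogonal decomposition $\ggo=\R e_0\oplus\R^6\oplus\R Z\oplus\R^l$, where $e_0$ and $Z$ are unit vectors and $X_1,Y_1,X_2,Y_2,X_3,Y_3$ is an orthonormal basis of $\R^6$. Define endomorphisms acting on the four summands by the scalars
\[
\Phi:=\big(0,\tfrac45,\tfrac85,1\big),\qquad D:=\big(0,\tfrac q2,q,\tfrac12\big).
\]
By the choice of $q$ we have
\begin{equation}\label{eqn_traces}
\tr D^2=\tr\Phi D=\tr D=4q+\tfrac l2,\qquad \tr\Phi^2=\tr\Phi=\tfrac{32}5+l.
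\end{equation}
It follows that $\tr(\id-D)=\lambda+1$ and $\tr(\Phi-D)^2=\tr(\Phi-D)=\sigma$. Let $\mu$ be the Lie bracket whose only non-trivial relations are
\[
\mu(X_i,Y_i)=bZ,\qquad \ad_{e_0}=a(\Phi-D).
\]
This is a completely solvable extension of $\mathfrak n:=\mathfrak{heis}_7\oplus\R^l$, and $\Phi$, $D$ are derivations of it. Let $\G$ be the corresponding simply-connected Lie group.

We have $U=a\sigma e_0$ and $\ad_U=\lambda(\Phi-D)$. The Ricci operator of $\mathfrak n$ has eigenvalues $-b^2/2$, $3b^2/2$, $0$, so it equals $\lambda(\Phi-\id)|_{\mathfrak n}$. As $\ad_{e_0}$ is symmetric, the Ricci operator of $\ggo$ equals $-\tr\ad_{e_0}^2=-\lambda$ on $e_0$, and $\Ric_{\mathfrak n}-\ad_U$ on $\mathfrak n$. We augment $\mu$ to $v=(\mu,C)$, where $C$ is $\sqrt{2\lambda}$ times the orthogonal projection onto $\R e_0$. Then
\begin{equation}\label{eqn_soliton}
\Ric_\mu=\lambda(D-\id),\qquad M(v)=\lambda(\Phi-\id),\qquad \Theta(\Phi)v=\Theta(D)v=0.
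\end{equation}
Lemma \ref{lem_selfsim} thus yields a vacuum spacetime. In coordinates it is
\begin{equation}\label{eqn_metric}
-\dd t^2+t^2\dd r^2+t^{2-q}e^{\eta r}\sum_{i=1}^3(\dd x_i^2+\dd y_i^2)+t^{2-2q}e^{2\eta r}\Big(\dd z-b\sum_{i=1}^3x_i\dd y_i\Big)^2+t\,e^{-ar}\sum_{j=1}^l\dd w_j^2.
\end{equation}

\subsection{Dynamical stability}

Let $c=\id-D$ and $\tau=\log t$, and denote $\dd/\dd\tau$ by a prime. Write an arbitrary curve of left-invariant metrics on $\G$ as $g_t=t^c\,\hat g(\tau)\,t^c$. Then
\[
k=t^{-1}t^{-c}\,\hat k\,t^c,\qquad \hat k:=\tfrac12\big(\hat g^{-1}\hat g'+\hat g^{-1}c\,\hat g+c\big),\qquad \Ric_{g_t}=t^{-2}t^{-c}\Ric_{\hat g}t^c.
\]
Hence \eqref{eqn_EF} is equivalent to the autonomous second order equation
\begin{equation}\label{eqn_auto}
\hat k'-\hat k+[\hat k,c]+(\tr\hat k)\hat k+\Ric_{\hat g}=0.
\end{equation}
The spacetime \eqref{eqn_metric} corresponds to the fixed point $(\hat g,\hat g')=(\id,0)$.

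\begin{lem}\label{lem_lin}
The linearization of \eqref{eqn_auto} at this fixed point is
\begin{equation}\label{eqn_lin}
P''+\lambda P'+(\tr P')\,c+\mathcal LP=0,\qquad \mathcal LP:=\mathcal L_0P+2\Sym(\ad_{PU}),
\end{equation}
where $P\in\Sym(\ggo)$, and $\mathcal L_0$ is the self-adjoint operator on $\Sym(\ggo)$ with
\[
\la\mathcal L_0P,P\ra=\tfrac12|\Theta(P)v|^2-|[D,P]|^2.
\]
\end{lem}

\begin{proof}
Let $\hat g=e^{\epsilon P}$. The first variation of $2\hat k$ is $P'+[c,P]$. Twice the variation of the first four terms in \eqref{eqn_auto} is therefore
\[
P''+\lambda P'+(\tr P')c+\lambda[c,P]-[c,[c,P]].
\]
Since $\Ric_{\hat g}=\hat g^{-1/2}\Ric_{\hat g^{1/2}\cdot\mu}\hat g^{1/2}$, twice the variation of the last term is
\[
-\lambda[c,P]+\tfrac{\dd}{\dd\epsilon}\big|_0\Ric_{e^{\epsilon P}\cdot\mu}.
\]
We compute this derivative with \eqref{eqn_Ric}. The variation of the moment map, paired with $P_1\in\Sym(\ggo)$, is $\frac12\la\Theta(P)v,\Theta(P_1)v\ra$. The mean curvature vector of $e^{\epsilon P}\cdot\mu$ is $e^{-\epsilon P}U$, and its adjoint map is $e^{\epsilon P}\ad_{e^{-2\epsilon P}U}e^{-\epsilon P}$. The variation of the latter is $[P,\ad_U]-2\ad_{PU}$, and $[P,\ad_U]$ is skew-symmetric. Adding up gives \eqref{eqn_lin}.
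\end{proof}

\begin{prop}\label{prop_stable}
The fixed point $(\id,0)$ of \eqref{eqn_auto} is Lyapunov stable, and nearby solutions converge exponentially fast in $\tau$ to fixed points.
\end{prop}

\begin{proof}
We say that $Y\in\ggo$ has \emph{weight} $\delta=(\delta_1,\delta_2)$ if $\Phi Y=\delta_1Y$ and $DY=\delta_2Y$. Similarly, $E\in\End(\ggo)$ has weight $\delta$ if $[\Phi,E]=\delta_1E$ and $[D,E]=\delta_2E$. The space $\Sym(\ggo)$ is the orthogonal sum of the subspaces
\[
S_\delta=S_{-\delta}:=\{E+E^{\mathsf T}: E\text{ has weight }\delta\}.
\]
By \eqref{eqn_soliton}, equation \eqref{eqn_lin} respects this splitting.

\vskip5pt
\noindent\textbf{Claim 1.} For $\delta\neq0$, all solutions of \eqref{eqn_lin} in $S_\delta$ decay exponentially.
\vskip5pt

Elements of $S_\delta$ are traceless, so it is enough to show that the eigenvalues of $\mathcal L$ on $S_\delta$ are real and positive. We may assume $\delta_1\geq0$. Let $P=E+E^{\mathsf T}$, so that $|P|^2=2|E|^2$. The vectors $\Theta(E)v$ and $\Theta(E^{\mathsf T})v$ lie in different joint eigenspaces of $\Theta(\Phi)$ and $\Theta(D)$, hence are orthogonal. Using \eqref{eqn_transpose} and \eqref{eqn_soliton}, we get
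\begin{equation}\label{eqn_L0}
\la\mathcal L_0P,P\ra=|\Theta(E)v|^2+2(\lambda\delta_1-\delta_2^2)|E|^2.
\end{equation}

Let $I_\delta\subset S_\delta$ be the subspace given by $E=\ad_Y$, with $Y$ of weight $\delta$. No non-zero vector has weight $-\delta$, so $PU=EU$ has weight $\delta$. Thus $\mathcal L-\mathcal L_0$ maps $S_\delta$ into $I_\delta$. On $I_\delta$ we have $\Theta(E)v=0$, whence $\mathcal L_0=\lambda\delta_1-\delta_2^2$ there, and also $PU=-\lambda(\delta_1-\delta_2)Y$. Consequently $\mathcal L$ acts on $I_\delta$ as the scalar $\delta_2(\lambda-\delta_2)$. If $I_\delta\neq0$, then $\delta_2\in\{\frac12,\frac q2,q\}$, and this scalar is positive.

It remains to show that $\mathcal L_0$ is positive definite on the orthogonal complement of $I_\delta$. For $P$ in this complement we have
\begin{equation}\label{eqn_mass}
|\Theta(E)v|^2\geq2a^2(\delta_1-\delta_2)^2|E|^2.
\end{equation}
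Indeed, this is trivial if $\delta_1=\delta_2$. Otherwise, choose $Y$ of weight $\delta$ such that $E_1:=E-\ad_Y$ annihilates $e_0$. Then $|E_1|\geq|E|$ and $\Theta(E_1)v=\Theta(E)v$. The bracket component of this vector, evaluated on $(e_0,\cdot)$, is $[E_1,\ad_{e_0}]=-a(\delta_1-\delta_2)E_1$, and \eqref{eqn_mass} follows by skew-symmetry. Inserting \eqref{eqn_mass} into \eqref{eqn_L0} yields
\[
\la\mathcal L_0P,P\ra\geq\Big((a^2-1)(\delta_1-\delta_2)^2+\delta_1(\delta_1+\lambda-2\delta_2)\Big)|P|^2.
\]
The coefficient is positive, because $a>1$, $\delta\neq0$ and $2\delta_2\leq2q<\lambda$.

\vskip5pt
\noindent\textbf{Claim 2.} Let $\mathfrak d:=\{P\in S_0:\Theta(P)v=0\}$. On $S_0$, the characteristic exponents of \eqref{eqn_lin} are $0$, with algebraic multiplicity $\dim\mathfrak d$, and numbers with negative real part.
\vskip5pt

On $S_0$ the operator $\mathcal L_0$ is positive semi-definite, with kernel $\mathfrak d\ni\Phi,D$. Since $\Theta(\id-\Phi)v=-v$, we have
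\[
\mathcal L_0(\id-\Phi)=-2M(v)=2\lambda(\id-\Phi).
\]
Hence $S':=\mathfrak d\oplus\R(\id-\Phi)=\mathfrak d\oplus\R c$ is $\mathcal L_0$-invariant. For $P\in S_0$ the vector $PU$ is a multiple of $U$, so $\Sym(\ad_{PU})\in\mathfrak d$. The component of $P$ orthogonal to $S'$ therefore solves $P''+\lambda P'+\mathcal L_0P=0$ with $\mathcal L_0>0$, and it decays exponentially.

On $S'$ write $P=f+xc$, with $f\in\mathfrak d$ and $x\in\R$. From $Cf=0$ we get $fU=0$, so $\mathcal Lf=0$. Moreover, $\mathcal Lc=2\lambda(\id-\Phi)+2\lambda(\Phi-D)=2\lambda c$. Thus \eqref{eqn_lin} becomes
\[
f''+\lambda f'=0,\qquad x''+(2\lambda+1)x'+2\lambda x=-\tr f'.
\]
The exponents are $0$ and $-\lambda$ for $f$, and $-1$ and $-2\lambda$ for $x$. This proves the claim.

\vskip5pt
For $f\in\mathfrak d$, the map $e^{f/2}$ is an automorphism commuting with $D$. So the points $(e^f,0)$ form a manifold of fixed points of dimension $\dim\mathfrak d$. By the two claims it is a center manifold, and all transverse exponents have negative real part. In this situation, stability for the flow on the center manifold implies stability for the full system, and nearby solutions are exponentially asymptotic to solutions on the center manifold \cite[Theorem 2]{Car81}.
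\end{proof}

\subsection{Proof of Theorem \ref{main_incomplete}}

For the spacetime \eqref{eqn_metric} we take $h=t^c$. Then $A=0$, $K=c/t$ and $h\cdot\mu=\mu/t$, and \eqref{eqn_u} becomes
\begin{equation}\label{eqn_uauto}
u'=-cu+\ad_u^{\mathsf T}u+\la cu,u\ra u,\qquad(\log\En)'=-\la cu,u\ra.
\end{equation}

\begin{lem}\label{lem_sink}
Let $\omega:=\eta/q\in(0,1)$ and $u_*:=\omega e_0+\sqrt{1-\omega^2}\,Z$. Then $u_*$ is a hyperbolic sink for the first equation in \eqref{eqn_uauto}, and $-\la cu_*,u_*\ra=\alpha$.
\end{lem}

\begin{proof}
We have $\la cu_*,u_*\ra=1-q(1-\omega^2)=-\alpha$. The plane spanned by $e_0$ and $Z$ is invariant. As $\mu(e_0,Z)=-\eta Z$, the equation there is
\[
u_0'=(\la cu,u\ra-1)u_0+\eta u_Z^2,\qquad u_Z'=(q-1-\eta u_0+\la cu,u\ra)u_Z.
\]
It implies $(1-|u|^2)'=2\la cu,u\ra(1-|u|^2)$, and on the unit circle it gives $u_0'=(1-u_0^2)(\eta-qu_0)$. Hence $u_*$ is a fixed point, with eigenvalues $-2\alpha$ and $-q(1-\omega^2)$ in this plane.

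The linearization also preserves $\R^l$ and $\R^6$. On $\R^l$ it is the scalar $-\frac12+\frac12a\omega-\alpha$, which is negative by Lemma \ref{lem_numbers}. On $\R^6$ it is the sum of a skew-symmetric map and of the scalar $\frac q2-1-\frac12\eta\omega-\alpha=-\frac12(\alpha+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_incomplete}]
Fix $\alpha_1\in(1,\alpha)$. By Lemma \ref{lem_sink}, there is a closed ellipsoid $\mathcal O$ centered at $u_*$ such that the vector field in \eqref{eqn_uauto} points strictly inwards along $\partial\mathcal O$, and $-\la cu,u\ra>\alpha_1$ on $\mathcal O$.

Take vacuum initial data at $t=1$ close to $(g,k)=(\id,c)$. By Proposition \ref{prop_stable}, the solution is immortal and $(\hat g,\hat g')$ stays as close as we wish to $(\id,0)$. Choose $h=\hat g^{1/2}t^c$. Then $(tA,\,tK,\,t(h\cdot\mu))$ stays close to $(0,c,\mu)$ for all $t\geq1$. In particular $\theta>0$. Moreover, $\mathcal O$ is forward invariant for \eqref{eqn_u}, and $-t\la Ku,u\ra\geq\alpha_1$ on $\mathcal O$.

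Every causal geodesic with $u(1)\in\mathcal O$ therefore has $\En(t)\geq\En(1)\,t^{\alpha_1}$, so it is future incomplete by \eqref{eqn_complete}. Since $|u_*|=1$, the set $\mathcal O$ contains vectors with $|u|=1$ and vectors with $|u|<1$. These give null and timelike geodesics, respectively.
\end{proof}

\begin{rmk}\label{rmk_tidal}
In \eqref{eqn_metric}, the null geodesic with $u\equiv u_*$ starting at the origin has $x=y=w=0$ and $r=\omega\log t$. Along it $|\partial_z|=t^{-\alpha}$, so $\En\sim t^\alpha$ can also be read off from the conservation law of the Killing field $\partial_z$. The Killing field $\partial_{w_1}$ restricts to a Jacobi field of norm $t^{(1-a\omega)/2}$, which becomes unbounded in finite affine time. Hence the curvature is unbounded in a parallel frame, and the geodesic cannot be continued in any $C^2$ extension of the spacetime.
\end{rmk}

\section{Completeness in low dimensions}\label{sec_low}

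The next proof compares the energy of a geodesic with the mean curvature of the slices, rather than with $t$.

\begin{proof}[Proof of Theorem \ref{main_low}]
We may assume $[1,\infty)\subset I$. The Raychaudhuri equation gives $\dot\theta\leq-|k|^2\leq-\theta^2/n$. A negative value of $\theta$ would lead to blow-up in finite time, so $\theta\geq0$. If $\theta$ vanishes at some time, then $k\equiv0$ from then on, and $\En$ is eventually constant. So assume $\theta>0$.

Let $-x$ be an eigenvalue of $k$. The other eigenvalues add up to $\theta+x$, and there are at most $8$ of them. Thus
\[
|k|^2\geq x^2+\tfrac18(\theta+x)^2=x\theta+\tfrac18(\theta-3x)^2\geq x\theta.
\]
By \eqref{eqn_energy} we obtain $\frac{\dd}{\dd t}\log\En\leq|k|^2/\theta\leq-\dot\theta/\theta$. In other words, $\En\theta$ is non-increasing along every causal geodesic. If $\int_1^\infty\theta\,\dd t=\infty$, this proves \eqref{eqn_complete}.

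Otherwise, integration by parts gives
\[
\int_1^\infty t|k|^2\,\dd t\leq\theta(1)+\int_1^\infty\theta\,\dd t=:C_0<\infty.
\]
By \eqref{eqn_energy} and the Cauchy--Schwarz inequality, $\log(\En(t)/\En(1))\leq\int_1^t|k|\leq\sqrt{C_0\log t}$, and \eqref{eqn_complete} holds again.
\end{proof}

\begin{rmk}
Under the curvature hypothesis of Theorem \ref{main_low}, the bound $n\leq9$ is sharp. On $\R^{10}$, the metrics $g_t=t^{-2.1}\dd x_1^2+t\sum_{i\geq2}\dd x_i^2$ define a spacetime with positive Ricci curvature on $\partial_t$. Its null geodesics in the direction $x_1$ have $\En\sim t^{1.05}$. This spacetime is not vacuum.
\end{rmk}

\section{Convergence of the Einstein flow on unimodular Lie groups}\label{sec_conv}

Throughout this section, $\G$ is as in Theorem \ref{main_conv}, and $v=(\mu,C)\neq0$ is an augmentation of its Lie bracket. By \eqref{eqn_Ric} and unimodularity, $\Ric_{h\cdot\mu}=M(h\cdot v)$ for all $h\in\mathsf{GL}(\ggo)$.

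\subsection{The stratum of an augmented bracket}

We use the following facts from real geometric invariant theory. Parts (a) and (b) describe the Kirwan--Ness stratum of $v$, see \cite{HSS08,BL20}. Part (c) is the existence and uniqueness of minimal vectors in an orbit closure, see \cite{RS90,BL20}.

\begin{thm}\label{thm_GIT}
There is $\beta\in\Sym(\ggo)$ with $\tr\beta=-1$ and the following properties. Set $\Phi:=\id+\beta/|\beta|^2$. For $h\in\mathsf{GL}(\ggo)$ commuting with $\beta$, let $\chi(h):=\prod_j|\det h_j|^{\beta_j}$, where $h_j$ is the restriction of $h$ to the eigenspace of $\beta$ with eigenvalue $\beta_j$. Let $\mathsf H:=\ker\chi$.
\begin{itemize}
\item[(a)] The vector $v$ lies in the sum $V^{\geq0}$ of the eigenspaces of $\Theta(\Phi)$ with non-negative eigenvalues.
\item[(b)] Its orthogonal projection $v_0$ onto $\ker\Theta(\Phi)$ satisfies $0\notin\overline{\mathsf H\cdot v_0}$.
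\item[(c)] The vectors $w\in\overline{\mathsf H\cdot v_0}$ with $M(w)\in\R\beta$ form exactly one orbit of $\mathsf H\cap\mathsf O(\ggo)$.
\end{itemize}
\end{thm}

We set $s:=|\beta|^{-2}$ and $c:=\id-\Phi=-s\beta$, so that $\tr c=|c|^2=s$. We choose $\{e_i\}$ to be an eigenbasis of $\Phi$, with eigenvalues $d_1\leq\dots\leq d_n$.

Every inner product is $h^{\mathsf T}h$ for a unique lower triangular $h$ with positive diagonal. Let $h_0$ be the block diagonal part of $h$ with respect to the eigenspaces of $\Phi$, and put $\chi(h):=\chi(h_0)$. Such an $h$ preserves $V^{\geq0}$, and the projection of $h\cdot v$ onto $\ker\Theta(\Phi)$ is $h_0\cdot v_0$. Since $\chi(h)h_0\in\mathsf H$, we have $\chi(h)^{-1}(h_0\cdot v_0)\in\mathsf H\cdot v_0$. Thus, for some $\epsilon_0>0$ independent of $h$,
\begin{equation}\label{eqn_GIT}
\tr\big(M(h\cdot v)\Phi\big)\geq0,\qquad|h\cdot v|\geq\epsilon_0\,\chi(h).
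\end{equation}
The first inequality says that $|\scal|\leq s\tr(\Ric\beta)$. Hence $\scal^2\leq s|\Ric|^2$ for every left-invariant metric, and \eqref{eqn_pinch} implies
\begin{equation}\label{eqn_s}
s\geq3.
\end{equation}

We also need to control the eigenvalues of $\Phi$. The lower bound below goes back to \cite{Heb98}.

\begin{lem}\label{lem_eigen}
It holds that $0\leq d_1$ and $d_n<2$.
\end{lem}

\begin{proof}
Rescaling a vector from Theorem \ref{thm_GIT}(c), we find $w$ with $M(w)=\Phi-\id$ and $\Theta(\Phi)w=0$. As $v_0=\lim_{r\to\infty}e^{-r\Phi}\cdot v$, the vector $w$ lies in the closure of $\mathsf{GL}(\ggo)\cdot v$. It is therefore a unimodular augmented bracket, with $\Phi$ as a derivation. In this proof, $[\cdot,\cdot]$ on $\ggo$, $\ad$ and $C$ refer to $w$.

Let $X$ be a unit vector with $\Phi X=dX$. Define a skew-symmetric $J$ by $\la JY,Z\ra:=\la[Y,Z],X\ra$. By \eqref{eqn_M},
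\begin{equation}\label{eqn_d}
d-1=\tfrac14|J|^2-\tfrac12|\ad_X|^2-\tfrac14|CX|^2.
\end{equation}
If $\ad_X=0$, then $CX=0$ and $d\geq1$. Otherwise, \eqref{eqn_transpose} gives $0\leq|\Theta(\ad_X^{\mathsf T})w|^2=4d|\ad_X|^2$. In both cases $d\geq0$.

For the upper bound we may assume $J\neq0$, by \eqref{eqn_d}. Let $Q:=\sum_i\ad_i\ad_i^{\mathsf T}$, $R:=\sum_i\ad_i^{\mathsf T}\ad_i$ and $T:=\sum_i\tr\big((\ad_iJ)^2\big)$. The Jacobi identity gives
\[
\la(J\ad_i+\ad_i^{\mathsf T}J)Y,Z\ra=\la Je_i,[Y,Z]\ra.
\]
Squaring and summing over orthonormal bases, we get $2\tr(QJJ^{\mathsf T})-2T=\tr(QJJ^{\mathsf T})$. Hence
\[
\sum_i|\ad_iJ+J\ad_i^{\mathsf T}|^2+|CJ|^2=2\tr(RJJ^{\mathsf T})-2T+|CJ|^2=-4\tr\big(M(w)JJ^{\mathsf T}\big)=2(2-d)|J|^2,
\]
where the last step uses $\Phi J+J\Phi=dJ$. The left-hand side is not zero, since by unimodularity
\[
\sum_i\la(\ad_iJ+J\ad_i^{\mathsf T})e_i,X\ra=|J|^2+\tr\ad_{JX}=|J|^2.
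\]
Thus $d<2$.
\end{proof}

\subsection{A monotone quantity}

Let $(g_t,k_t)$ be an expanding vacuum solution. Write $g_t=h^{\mathsf T}h$ with $h$ lower triangular as above, and set $v_t:=h\cdot v$. In this gauge $A_{ij}=K_{ij}$ for $i>j$. By \eqref{eqn_K}, \eqref{eqn_constr} and \eqref{eqn_M},
\begin{equation}\label{eqn_system}
\dot v_t=\Theta(K+A)v_t,\qquad\dot K=[A,K]-\theta K-M(v_t),\qquad\lla K,K\rra=\tfrac14|v_t|^2.
\end{equation}
Here $\lla K_1,K_2\rra:=\tr K_1\tr K_2-\tr(K_1K_2)$ is the DeWitt form on $\Sym(\ggo)$, which has signature $(+,-,\dots,-)$. Since $\lla c,c\rra=s(s-1)>0$, we can decompose
\[
K=\ell c+W,\qquad\lla c,W\rra=0,
\]
and $\|W\|^2:=-\lla W,W\rra$ defines a norm on the $\lla\cdot,\cdot\rra$-orthogonal complement of $c$. Both $K$ and $c$ are timelike with positive trace, so $\ell>0$. The constraint becomes
\begin{equation}\label{eqn_sphere}
s(s-1)\ell^2=\|W\|^2+\tfrac14|v_t|^2.
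\end{equation}

\begin{prop}\label{prop_mono}
The function $F:=\ell/\chi(h)$ is bounded below by a positive constant, and
\[
\frac{\dd}{\dd t}\log F\leq-\frac{\epsilon_1\|W\|^2+\tr(M(v_t)\Phi)}{s(s-1)\,\ell}\leq0,\qquad\epsilon_1:=s-1-(d_n-d_1)>0.
\]
\end{prop}

\begin{proof}
The lower bound follows from \eqref{eqn_sphere} and \eqref{eqn_GIT}, and $\epsilon_1>0$ follows from \eqref{eqn_s} and Lemma \ref{lem_eigen}. Let
\[
L:=\lla c,K\rra=s(s-1)\ell=(s-1)\theta+\tr(K\Phi).
\]
From \eqref{eqn_system} we obtain
\[
\dot L=-\theta L+\tfrac14(s-1)|v_t|^2-\tr(M(v_t)\Phi)+\tr([A,K]\Phi),\qquad\frac{\dd}{\dd t}\log\chi(h)=\tr(\beta K)=(s-1)\ell-\theta.
\]
Together with \eqref{eqn_sphere}, this gives
\begin{equation}\label{eqn_F}
L\,\frac{\dd}{\dd t}\log F=-(s-1)\|W\|^2-\tr(M(v_t)\Phi)+\tr([A,K]\Phi).
\end{equation}
The diagonal part of $W$ is also $\lla\cdot,\cdot\rra$-orthogonal to $c$, so $\|W\|^2\geq\sum_{i\neq j}K_{ij}^2$. Therefore
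\[
\tr([A,K]\Phi)=2\sum_{i>j}(d_i-d_j)K_{ij}^2\leq(d_n-d_1)\|W\|^2,
\]
and the claim follows from \eqref{eqn_GIT}.
\end{proof}

\subsection{Proof of Theorem \ref{main_conv}}

\begin{proof}[Proof of Theorem \ref{main_conv}]
By \eqref{eqn_system} we have $|k|<\theta$ and $\dot\theta=-|k|^2$. Hence $|k|$ is bounded in the future, and the solution is immortal. Also $\dot\theta\geq-\theta^2$, so $\int^\infty\theta\,\dd t=\infty$.

The normalized variables $(\bar K,\bar v):=(K/\ell,v_t/\ell)$ are bounded, by \eqref{eqn_sphere}. In particular $\theta/\ell$ is bounded, and the time $\tau$ defined by $\dd\tau=\ell\,\dd t$ tends to infinity. By the formula for $\dot L$, the quotient $\dot\ell/\ell^2$ is a polynomial in $(\bar K,\bar v)$. So these variables solve an autonomous polynomial system in $\tau$, whose first equation is
\begin{equation}\label{eqn_Kbar}
\frac{\dd\bar K}{\dd\tau}=[A/\ell,\bar K]-(\tr\bar K)\bar K-M(\bar v)-\frac{\dot\ell}{\ell^2}\bar K.
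\end{equation}

By Proposition \ref{prop_mono}, the non-negative functions $\|\bar K-c\|^2$ and $\la\Theta(\Phi)\bar v,\bar v\ra$ are integrable in $\tau$. Their derivatives are bounded, so both tend to zero. As $\bar v\in V^{\geq0}$, every point of the $\omega$-limit set has the form $(c,w)$ with $\Theta(\Phi)w=0$. Equation \eqref{eqn_F} now shows that $\frac{\dd}{\dd\tau}\log F\to0$, whence $\dot\ell/\ell^2\to\tr(\beta c)=-1$. Thus $t\ell\to1$ and
\begin{equation}\label{eqn_limit}
tK\longrightarrow c=\id-\Phi.
\end{equation}
The $\omega$-limit set is invariant, so the right-hand side of \eqref{eqn_Kbar} vanishes on it. This means that
\[
M(w)=(s-1)(\Phi-\id).
\]
Since $w$ is a unimodular augmented bracket with derivation $\Phi$, it defines a non-flat solvsoliton. It satisfies the hypotheses of Lemma \ref{lem_selfsim}, with $D=\Phi$ and $\lambda=s-1$.

It remains to prove uniqueness of the limit. Let $F_\infty>0$ be the limit of $F$. As $w\in\ker\Theta(\Phi)$, it is a subsequential limit of
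\[
\ell^{-1}(h_0\cdot v_0)=F^{-1}\chi(h)^{-1}(h_0\cdot v_0).
\]
Hence $F_\infty w\in\overline{\mathsf H\cdot v_0}$, and its moment map is a multiple of $\beta$. Moreover, $|w|^2=4s(s-1)$. By Theorem \ref{thm_GIT}(c), these properties determine $w$ up to an orthogonal map commuting with $\Phi$, independently of the subsequence and of the solution. Since $t\ell\to1$, the pair $(tv_t,tK)$ converges to $(w,c)$ modulo such maps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main_cor}]
By \eqref{eqn_limit} and Lemma \ref{lem_eigen}, we have $t\,k_{\min}\to1-d_n>-1$. Then \eqref{eqn_energy} shows that $\En/t$ is eventually non-increasing along every causal geodesic, which gives \eqref{eqn_complete}. Geodesic completeness passes to quotients.
\end{proof}

\end{document}
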